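\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\pone}{\ensuremath{\mathcal{P}_1}}
\newcommand{\ptwo}{\ensuremath{\mathcal{P}_2}}
\newcommand{\DTW}{\mathsf{DTW}}
\newcommand{\TW}{\mathsf{TW}}
\newcommand{\fresh}{\mathsf{fresh}}
\newcommand{\win}{\mathsf{win}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\open}{\mathsf{open}}
\newcommand{\chk}{\mathsf{check}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\PT}{\textsf{P}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\PS}{\textsf{PSPACE}}
\newcommand{\EXP}{\textsf{EXPTIME}}

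\title{One Clock, Two Windows: A Complexity Classification\\ of Timed Games with Window Parity Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Timed window parity objectives add real-time deadlines to parity objectives. Main, Randour and Sproston~\cite{MRS21} proved that, for conjunctions of such objectives, verifying timed automata is \PS-complete and solving timed games is \EXP-complete.

We sharpen this theorem by classifying both problems for every number of clocks and every number of conjuncts (dimensions). Games with one clock and one dimension are \NP-complete. Games with one clock and two dimensions are already \EXP-complete. Both lower bounds use only the priorities $0$ and $1$. Without clocks, games are \PT-complete for each fixed number of dimensions, and \EXP-complete when this number is unbounded. One-clock automata can be verified in polynomial time, in any number of dimensions. All results hold for the direct and the prefix-independent objectives.
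\end{abstract}

\section{Introduction}

\subparagraph*{Timed automata and games.}
Timed automata~\cite{AD94} describe real-time systems by means of finitely many locations and clocks. In a timed game, a system and its environment share the control of such an automaton. We use the semantics of de Alfaro et al.~\cite{AFHMS03}, in which the system may not win by blocking time. The complexity of these models is sensitive to the number of clocks. Reachability is in \textsf{NL} with one clock~\cite{LMS04}. With two clocks, it is \PS-complete~\cite{FJ15}, and reachability games are \EXP-complete~\cite{JT07}.

\subparagraph*{Window parity objectives.}
Window objectives originate in games on graphs~\cite{CDRR15,BHR16}. Their real-time version is due to Main, Randour and Sproston~\cite{MRS21}. Locations carry priorities, and a bound $\lambda$ is given. The \emph{direct} objective asks that every instant begin a period shorter than $\lambda$ whose least priority is even. The \emph{prefix-independent} objective asks for this from some instant on. A $k$-dimensional objective is a conjunction of $k$ such objectives.

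The main theorem of~\cite{MRS21} states that verification is \PS-complete and that realizability (solving games) is \EXP-complete. The same complexities hold when the bounds are not given in advance~\cite{MRS22}. The lower bounds of~\cite{MRS21} are inherited from safety objectives, which are hard only with several clocks. The upper bounds add one clock per dimension, so they lead to a hard problem even when the input has a single clock. Neither side tells us what the deadlines themselves cost.

\subparagraph*{Contributions.}
We classify both problems for all numbers of clocks and dimensions (Theorem~\ref{thm:main} and Table~\ref{tab:results}). There are three main steps.
\begin{itemize}
\item For one clock and one dimension, we lower the upper bound for games from \EXP{} to \NP{} (Lemma~\ref{lem:np}). We make no assumption on Zeno behaviors, on the form of guards or on the number of priorities.
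\item This bound is optimal, even with two priorities (Lemma~\ref{lem:nphard}). The reason is that one clock and one window suffice to express the \emph{sum} of two time budgets.
\item A second dimension restores \EXP-hardness, with one clock, two priorities and equal window bounds (Lemma~\ref{lem:exphard}).
\end{itemize}
We also lower the upper bound for one-clock verification from \PS{} to \PT{} (Lemma~\ref{lem:verif}) and settle the case of games without clocks.

\begin{table}[ht]
\centering
\caption{Complexity of the direct and of the prefix-independent problems in $k$ dimensions. The suffix ``-c.'' means complete.}\label{tab:results}
\smallskip
\begin{tabular}{l|ccc|c}
 & \multicolumn{3}{c|}{Realizability} & Verification\\
Clocks & $k=1$ & fixed $k\geq 2$ & $k$ unbounded & any $k$\\ \hline
$0$ & \PT-c. & \PT-c. & \EXP-c. & in \PT\\
$1$ & \NP-c. & \EXP-c. & \EXP-c. & in \PT\\
$\geq 2$ & \EXP-c. & \EXP-c. & \EXP-c. & \PS-c.
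\end{tabular}
\end{table}

\subparagraph*{Comparison.}
The theorem of~\cite{MRS21} is the case of unboundedly many clocks. The whole last row of the table follows from it and from the two-clock constructions of~\cite{FJ15,JT07}. The first row is obtained from known results by short reductions. The middle row is the main contribution. It contrasts with games on graphs, where one-dimensional window parity objectives are solvable in polynomial time~\cite{BHR16}. The entries ``in \PT'' are upper bounds only.

\subparagraph*{Outline.}
Section~\ref{sec:prelim} fixes the model and Section~\ref{sec:windows} the objectives. Section~\ref{sec:reduction} reduces one-clock, one-dimensional games to the search for a small certificate. Section~\ref{sec:complexity} gives the algorithms, the lower bounds and the classification.

\subparagraph*{Related work.}
Several of our tools have earlier sources. Turn-based presentations of timed games appear in~\cite{CHP11}. The partition of the values of one clock into polynomially many intervals comes from~\cite{LMS04}, and our verification algorithm is close to the treatment of duration constraints there. Solving a prefix-independent window objective through a sequence of direct ones follows~\cite{CDRR15,MRS22}. Simulating a countdown game~\cite{JLS08} by two quantities that move in opposite directions was done for window mean-payoff objectives in~\cite{CDRR15}; here there are no weights, and the two quantities are deadlines.

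Our \NP-hardness proof passes through inequalities built from $\min$, $\max$ and $+$, of the kind studied in~\cite{GS07,BM18}. Hardness results for related systems are in~\cite{Lag85,CLSS25}. The idea of running through all truth assignments with an oscillating piecewise-linear function is borrowed from work on one-clock priced timed games~\cite{FIS20}.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Timed automata.}
A \emph{clock constraint} is a conjunction of comparisons $x\sim c$, where $x$ is a clock, ${\sim}\in\{<,\leq,\geq,>\}$, and $c\in\IN$ is written in binary. A \emph{timed automaton} (TA) has a finite set $L$ of locations, an initial location $\ell_\init$, and finite sets of clocks, actions and edges. Each location $\ell$ has a clock constraint $I(\ell)$ as its invariant. An edge has a source, a guard (a clock constraint), an action, a set of clocks to reset and a target. Distinct edges with the same source and action have incompatible guards.

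A \emph{state} is a pair $(\ell,\nu)$, where the valuation $\nu$ maps clocks to non-negative reals and satisfies $I(\ell)$. We assume that $\ell_\init$ with the zero valuation is a state, called the initial state. A \emph{move} $(d,a)$ consists of a delay $d\geq0$ and either an action or the symbol $\bot$. It requires $\nu+d$ to satisfy $I(\ell)$. The move $(d,\bot)$ leads to $(\ell,\nu+d)$. For an action $a$, the move $(d,a)$ then takes an edge with action $a$ whose guard holds in $\nu+d$ and performs its resets, provided that the result is a state. A \emph{path} is a sequence of states joined by moves. The \emph{date} $t_i$ of its $i$-th state is the sum of the earlier delays. An infinite path is \emph{time-divergent} if its dates are unbounded.

The \emph{number of clocks} of a TA is the number of clocks occurring in its constraints. Other clocks can be deleted (for games, by Lemma~\ref{lem:turn}). In~\cite{MRS21}, dates are read from a special clock $\gamma$ that is never reset. This clock is thus counted only if the TA tests it.

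\subparagraph*{Timed games.}
A \emph{timed game} (TG) is a TA whose actions are divided between two players, \pone{} and \ptwo. In each round, each player chooses an enabled move that uses one of its own actions or $\bot$. The move with the smaller delay is executed, and either may be executed in case of a tie. Player \pone{} is \emph{responsible} for the round if its delay is at most that of \ptwo{} and its move leads to the next state.

A strategy of \pone{} maps histories (finite plays) to moves. Its \emph{outcomes} are the infinite plays consistent with it. Our objectives are sets of plays that depend only on the sequence of locations and dates. A strategy is \emph{winning} for an objective if its time-divergent outcomes belong to the objective and \pone{} is responsible for finitely many rounds in each of its other outcomes~\cite{AFHMS03}.

\subparagraph*{Turn-based form.}
It is convenient to let \pone{} move first. In the \emph{turn-based form} of a TG, \pone{} proposes one of its enabled moves $(d,a)$. Then \ptwo{} either \emph{accepts}, and this move is executed, or \emph{interrupts} by executing one of its own enabled moves with delay at most $d$. A play is \emph{receptive} if it is time-divergent or has finitely many accepted rounds.

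\begin{lemma}\label{lem:turn}
\pone{} has a winning strategy for an objective $\Psi$ from a state if and only if it has a strategy from that state in the turn-based form whose outcomes are all receptive and whose time-divergent outcomes belong to $\Psi$.
\end{lemma}
\begin{proof}
A turn-based strategy can be played in the TG. Read each round for which \pone{} is responsible as accepted, and each other round as an interruption by the move of \ptwo. This preserves states and dates, and the accepted rounds are exactly those for which \pone{} is responsible.

Conversely, a strategy of the TG can be played in the turn-based form. Read an accepted proposal $(d,a)$ as a round in which \ptwo{} chooses $(d,\bot)$ and the tie goes to \pone. Read an interruption as a round in which the interrupting move is executed. This preserves states and dates, and \pone{} is responsible for every accepted round.
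\end{proof}

From now on, all games are in turn-based form. An \emph{isomorphism} between two games is a prefix-preserving bijection between their histories that changes only delays and clock values. An isomorphism transports strategies from one game to the other.

\subparagraph*{Decision problems.}
\emph{Verification} asks whether every time-divergent path from the initial state of a TA satisfies an objective. \emph{Realizability} asks whether \pone{} has a winning strategy from the initial state of a TG.

\section{Window objectives}\label{sec:windows}

We recall the objectives of~\cite{MRS21} and then describe a monitor for them.

\subsection{Definitions}

Fix a priority function $p\colon L\to\{0,\dots,|L|-1\}$ and an integer $\lambda\geq1$, written in binary. Consider a path or play with locations $\ell_0\ell_1\ldots$ and dates $t_0t_1\ldots$. The window opened at step $i$ is \emph{good} if there is some $j\geq i$ such that
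\[ t_j-t_i<\lambda \qquad\text{and}\qquad \min_{i\leq h\leq j}p(\ell_h)\text{ is even}.\]
Otherwise it is \emph{bad}. The \emph{direct objective} $\DTW$ requires all windows to be good. The \emph{prefix-independent objective} $\TW$ requires all but finitely many windows to be good. (The definition in~\cite{MRS21} also considers windows opened during delays, and it is shown there that this makes no difference.)

In $k$ dimensions, we are given pairs $(p_i,\lambda_i)$ for $1\leq i\leq k$. We then write $\DTW$ and $\TW$ for the intersections of the $k$ corresponding objectives. We use the following upper bounds.

\begin{theorem}[{\cite[Section~6]{MRS21}}]\label{thm:mrs}
For $\DTW$ and $\TW$ in any number of dimensions, verification is in \PS{} and realizability is in \EXP. If the numbers of clocks and dimensions are fixed, realizability can be decided in time polynomial in the size of the input, the value of the largest clock constant and the value of the largest window bound.
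\end{theorem}

\subsection{Properties of window objectives}

As observed in~\cite{BHR16,MRS21}, one window per dimension needs to be followed at any time. In one dimension, a \emph{configuration} $(\ell,\nu,q,z)$ extends a state with the least priority $q$ and the age $z\geq0$ of this window, where $z=0$ if $q$ is even. For a state $s=(\ell,\nu)$, let $\fresh(s)=(\ell,\nu,p(\ell),0)$. A step with delay $d$ to a state $s'$ with location $\ell'$ updates the configuration as follows.
\begin{itemize}
\item If $q$ is even, the new configuration is $\fresh(s')$.
\item If $q$ is odd, the new priority is $q'=\min(q,p(\ell'))$. The new age is $z+d$ if $q'$ is odd, and $0$ otherwise. The step is \emph{late} if $z+d\geq\lambda$.
\end{itemize}
Unless stated otherwise, a path or play from $s$ starts in $\fresh(s)$. In $k$ dimensions, we run $k$ independent monitors, and a step is late if it is late for one of them.

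\begin{lemma}\label{lem:late}
\begin{enumerate}
\item A finite path with a late step lasts at least one time unit. It contains a window, opened before its last state, that is bad in every extension of the path.
\item A time-divergent path without late steps satisfies $\DTW$.
\item A strategy is winning for $\DTW$ if and only if all its outcomes are receptive and have no late step.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a dimension, and consider a maximal block of configurations with odd $q$ that starts at index $i$. At each index $j$ of the block, we have $q=\min_{i\leq h\leq j}p(\ell_h)$ and $z=t_j-t_i$. If the step from $j$ is late, then $t_{j+1}-t_i\geq\lambda\geq1$ and the window opened at $i$ is bad. This proves Item~1.

Suppose that time diverges and no step is late. Then the block is finite. The index $j$ that follows it satisfies $t_j-t_i<\lambda$, and $p(\ell_j)$ is even and below all priorities of the block. Hence all windows opened in the block are good. Outside the blocks, $q=p(\ell)$ is even and windows are good at once. This proves Item~2.

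Item~2 gives one direction of Item~3. For the other, extend any history consistent with a winning strategy by letting \ptwo{} accept forever. The outcome is receptive, hence time-divergent, hence in $\DTW$. By Item~1, the history has no late step.
\end{proof}

\section{Reduction}\label{sec:reduction}

Throughout this section, we fix a TG with one clock $x$ and a one-dimensional objective $(p,\lambda)$. We write states as $(\ell,u)$, where $u$ is the value of $x$. With the age $z$, the game has two clocks and exponentially many regions. We show that the existence of a winning strategy nevertheless has a certificate that can be checked in polynomial time.

We first express both objectives in terms of \emph{escape games}. Next, we show that the winning set of an escape game has a short description on the configurations where $x$ or $z$ is zero. Finally, we show how to check such a description, including the requirement that \pone{} does not block time.

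\subsection{Escape games}

Let $0=c_0<\dots<c_m$ consist of $0$ and the constants of the TA. The \emph{basic intervals} are the singletons $\{c_i\}$, the intervals $(c_i,c_{i+1})$ and the interval $(c_m,\infty)$. A \emph{cell} is a set of states $\{\ell\}\times J$ with $J$ a basic interval. There are polynomially many cells.

Two states of a cell offer the same choices. The one with the larger clock value needs less time to make them.

\begin{lemma}\label{lem:warp}
Let $(\ell,u)$ and $(\ell,u')$ lie in the same cell. There is an isomorphism from the game started in $(\ell,u)$ to the game started in $(\ell,u')$ such that:
\begin{enumerate}
\item it preserves time-divergence and the basic interval of $x$ at the end of each delay;
\item it changes finitely many delays of each time-divergent play;
\item if $u\leq u'$ or $u>c_m$, it increases no delay.
\end{enumerate}
The same correspondence exists between paths.
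\end{lemma}
\begin{proof}
Assume $u\neq u'$. We define an increasing bijection $h\colon[u,\infty)\to[u',\infty)$. If $u>c_m$, it is a translation. Otherwise, let $c$ be the right end of the basic interval of $u$. Then $h$ maps $[u,c]$ affinely onto $[u',c]$ and is the identity on $[c,\infty)$.

Until $x$ is first reset, replace a delay $d$ chosen at clock value $w$ by $h(w+d)-h(w)$. After that reset, both plays are in the same state and we change nothing. The map $h$ preserves basic intervals, hence enabled moves. It is increasing, hence preserves comparisons between delays. It is a translation on large values, which gives Items~1 and~2. Under the hypothesis of Item~3, its slopes are at most $1$.
\end{proof}

In an escape game, \pone{} has to meet all deadlines unless it reaches a given set of cells.

\begin{definition}
Let $U$ be a union of cells. The \emph{escape game} for $U$ is played on the configurations $(\ell,u,q,z)$ with $(\ell,u)\notin U$ and $z<\lambda$. A step into $U$, late or not, ends the play and \pone{} wins. Any other late step ends the play and \pone{} loses. An infinite play is won by \pone{} if and only if it is receptive. We write $W(U)$ for the set of configurations from which \pone{} can force a win.
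\end{definition}

\begin{lemma}\label{lem:escape}
Let $s$ be a state.
\begin{enumerate}
\item \pone{} wins $\DTW$ from $s$ if and only if $\fresh(s)\in W(\varnothing)$.
\item \pone{} wins $\TW$ from $s$ if and only if there are distinct cells $R_1,\dots,R_r$, one of which contains $s$, and states $s_i\in R_i$ such that $\fresh(s_i)\in W(R_1\cup\dots\cup R_{i-1})$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item~1 restates Lemma~\ref{lem:late}(3). For Item~2, let $V$ be the set of states from which \pone{} wins $\TW$. Both $\TW$ and receptiveness are insensitive to finite prefixes. By Lemma~\ref{lem:warp}, $V$ is therefore a union of cells.

Suppose that $U\subseteq V$ and $\fresh(s')\in W(U)$. From $s'$, let \pone{} follow its strategy for the escape game and switch to a winning strategy for $\TW$ if $U$ is reached. This wins $\TW$ by Lemma~\ref{lem:late}(2), so the cell of $s'$ is contained in $V$. The ``if'' direction follows by induction on $i$.

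For the other direction, it suffices to show that for each union of cells $U\subsetneq V$, some $s'\in V\setminus U$ has $\fresh(s')\in W(U)$. The cells of $V$ can then be listed one at a time. Suppose that there is no such $s'$, and let $\sigma$ win $\TW$ from a state of $V\setminus U$. Consider a history consistent with $\sigma$ that ends in a state $s'\notin U$. Then $s'\in V$, so the continuation of $\sigma$ does not win the escape game from $\fresh(s')$. All its infinite outcomes are receptive. Hence the history has a consistent extension that ends outside $U$ with a step that is late for the monitor started at $s'$. Repeat this extension forever. By Lemma~\ref{lem:late}(1), we obtain a time-divergent outcome of $\sigma$ with infinitely many bad windows, a contradiction.
\end{proof}

\subsection{Checkpoints}

Fix a union of cells $U$. A \emph{checkpoint} is a configuration $(\ell,u,q,z)$ of the escape game with $u=0$ or $z=0$. Its \emph{value} is $u+z$. In particular, the fresh configurations of this game are checkpoints. The checkpoints are partitioned into polynomially many \emph{segments}, of the forms
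\[\{(\ell,u,q,0)\mid u\in J\}\quad(J\text{ a basic interval}),\qquad \{(\ell,0,q,z)\mid 0<z<\lambda\}\quad(q\text{ odd}).\]
A set of checkpoints is \emph{simple} if, on each segment, its values form a possibly empty interval with ends in $\{0,1,\dots,\max(c_m,\lambda)\}\cup\{\infty\}$. A simple set has a description of polynomial size.

In the sequel, we view $z$ as a clock that is reset by every step that starts or ends with an even $q$. A clock with initial value $v$ is regarded as having been reset at date $-v$. The rules of the escape game then depend on the date $t$ of a move only through \emph{tests} $t-r\sim a$, where $r$ is the date of the previous reset of $x$ or of $z$, and $a\in\{c_0,\dots,c_m,\lambda\}$.

\begin{lemma}\label{lem:simple}
The set of checkpoints in $W(U)$ is simple.
\end{lemma}
\begin{proof}
Decreasing $z$ creates no late step. By Lemma~\ref{lem:warp}(3), neither does increasing $u$ within its basic interval, nor changing $u$ within $(c_m,\infty)$, once the strategy is transported by the isomorphism. This isomorphism also preserves visits to $U$ and receptiveness. Thus the winning values form an interval on each segment, and an unbounded segment is entirely winning or entirely losing.

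It remains to show that the ends are integers. Consider two checkpoints of one segment whose values $v,v'$ lie in $(j,j+1)$ for some $j\in\IN$. There is an increasing bijection $\varphi$ of $\IR$ with $\varphi(0)=0$, $\varphi(-v)=-v'$, and $\varphi(t+1)=\varphi(t)+1$ for all $t$. For each integer $a$, we have $t-r\sim a$ if and only if $\varphi(t)-\varphi(r)\sim a$. Applying $\varphi$ to all dates is thus an isomorphism that preserves tests and time-divergence. Hence both checkpoints are in $W(U)$ or neither is.
\end{proof}

\subsection{Checking a set of checkpoints}

To certify that a set $Z$ of checkpoints is winning, it is not enough that \pone{} can always return to $Z$, because it might block time in doing so. We therefore ask for a return after at least one time unit.

\begin{definition}
Let $Z$ be a set of checkpoints and let $\kappa\in Z$. The \emph{stage game} from $\kappa$ is the escape game from $\kappa$ with one more rule. If a step that does not end the escape game reaches a checkpoint at a date $t\geq1$, the play ends, and \pone{} wins if and only if this checkpoint is in $Z$. The set $Z$ is \emph{inductive} for $U$ if \pone{} wins the stage game from every $\kappa\in Z$.
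\end{definition}

\begin{lemma}\label{lem:inductive}
Every set that is inductive for $U$ is contained in $W(U)$. The set of checkpoints in $W(U)$ is inductive for $U$.
\end{lemma}
\begin{proof}
From a checkpoint of an inductive set, let \pone{} play winning strategies of successive stage games. If infinitely many stages are completed, time diverges. Otherwise the last stage reaches $U$, or it is infinite and receptive. In all cases \pone{} wins the escape game.

Conversely, a winning strategy of the escape game stays in $W(U)$ as long as the play has not ended. It therefore wins the stage game for the set of checkpoints in $W(U)$.
\end{proof}

A stage game still has two clocks and large constants. However, every reset that does not end the play occurs in the first time unit. The dates that matter are thus close to polynomially many integers, and the long gaps between them can be contracted.

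\begin{lemma}\label{lem:check}
Given $U$ and a simple set $Z$, one can decide in polynomial time whether $Z$ is inductive for $U$.
\end{lemma}
\begin{proof}
Let $K$ consist of $c_0,\dots,c_m$, $1$, $\lambda$ and the finite ends of the intervals that describe $Z$. Consider the stage game from a checkpoint $\kappa$ of value $v=j+f$, with $j\in\IN$ and $f\in[0,1)$. Call $x$ the \emph{old clock} if $\kappa$ lies in a segment of the first form, and call $z$ the old clock otherwise. The old clock starts at $v$ and the other clock at $0$.

The rules of the stage game depend on the date $t$ of a move through the test $t\geq1$ and through tests $t-r\sim a$ with $a\in K$. A reset at a date $t\geq1$ ends the play: it either ends the escape game or reaches a checkpoint. Hence $r\in[0,1)$ in every test, except that $r=-v$ for the old clock before its first reset.

An infinite play of the stage game is not time-divergent. Indeed, after date $1$ it would keep $q$ odd without resetting $z$, and some step would be late. So \pone{} wins an infinite play if and only if it has finitely many accepted rounds.

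\medskip\noindent\textbf{Contracting time.}
Let $b_0<b_1<\cdots$ list the non-negative elements of $K\cup\{a-j\mid a\in K\}$. Then $b_0=0$ and $b_1=1$. Set
\[\rho(0)=0,\qquad \rho(b_{i+1})=\rho(b_i)+\min(b_{i+1}-b_i,\,3).\]
Extend $\rho$ to an increasing bijection of $\IR$ that is a translation on each $[b_i-1,b_i+1]$. This is possible: translate each gap of length at most $3$, and in a longer gap map $[b_i+1,b_{i+1}-1]$ affinely onto an interval of length $1$. For $a\in K$, $r\in[0,1)$ and $t\geq0$, we have $\rho(r)=r$ and
\begin{align*}
t-r\sim a &\iff \rho(t)-r\sim\rho(a),\\
t+v\sim a &\iff \rho(t)+f\sim\rho(a-j) \qquad\text{if } a\geq j.
\end{align*}
The first line holds because $\rho(a+r)=\rho(a)+r$, and the second because $\rho(a-j-f)=\rho(a-j)-f$. If $a<j$, then $t+v>a$ for all $t\geq 0$. Finally, $t\geq1$ if and only if $\rho(t)\geq1$.

Applying $\rho$ to all dates is therefore an isomorphism onto a \emph{contracted game} with the same winner. The contracted game has three clocks: $x$, $z$ and the date. The old clock starts at $f$. The discrete part of a position is $(\ell,q)$ together with a bit that records whether the old clock has been reset. This bit selects which of the two lines above translates a test on the old clock. All constants are at most $6|K|$.

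\medskip\noindent\textbf{Solving the contracted game.}
With three clocks and these constants, there are polynomially many clock regions~\cite{AD94}. Region equivalence is a bisimulation of the turn-based form. Indeed, a proposal selects an action (or $\bot$) and a time-successor region. Since ties are allowed, the possible interruptions are then exactly the moves of \ptwo{} executed in a region between the current one and the selected one, both included. The quotient is a finite turn-based game with winning and losing sinks and a co-B\"uchi condition on accepted rounds. It can be solved in polynomial time.

\medskip\noindent\textbf{Few checkpoints need checking.}
On a fixed segment, the following data determine the contracted game, its initial region, and whether $\kappa\in Z$: whether $f=0$, and the integers $a-b-j$ for $a,b\in K$, each truncated to $[-3,3]$. Let
\[T=\{a-b+e\mid a,b\in K,\ e\in\{-3,\dots,3\}\}\cap\IN.\]
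If $j\notin T$, then the largest element $j'$ of $T$ below $j$ yields the same truncated integers. Indeed, each difference $a-b$ is either at least $j+4$ or at most $j'-3$. It thus suffices to solve the stage games from the checkpoints of $Z$ whose value is $j$ or $j+\frac12$ for some $j\in T$. There are polynomially many of these.
\end{proof}

\section{Algorithms and complexity}\label{sec:complexity}

We now prove the upper bounds of Table~\ref{tab:results}, and then the lower bounds.

\subsection{Algorithms}

\subparagraph*{Timed games.}
With one clock and one dimension, the certificates are the inductive simple sets.

\begin{lemma}\label{lem:np}
With one clock and one dimension, realizability for $\DTW$ and for $\TW$ is in \NP.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:simple} and~\ref{lem:inductive}, a checkpoint lies in $W(U)$ if and only if it lies in a simple set that is inductive for $U$. We combine this with Lemma~\ref{lem:escape}.

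For $\DTW$, guess a simple set that contains the fresh configuration of the initial state, and check that it is inductive for $\varnothing$. For $\TW$, guess distinct cells $R_1,\dots,R_r$, one of which contains the initial state, and simple sets $Z_1,\dots,Z_r$. Check that each $Z_i$ contains $\fresh(s)$ for some $s\in R_i$ and is inductive for $R_1\cup\dots\cup R_{i-1}$. The guesses have polynomial size, and the checks take polynomial time by Lemma~\ref{lem:check}.
\end{proof}

A game without clocks has no time scale, so the window bounds are irrelevant.

\begin{lemma}\label{lem:zero}
Without clocks and for a fixed number of dimensions, realizability for $\DTW$ and for $\TW$ is in \PT.
\end{lemma}
\begin{proof}
Dividing all delays by $\max_i\lambda_i$ is an isomorphism of the game onto itself. It turns a winning strategy for the bounds $(\lambda_1,\dots,\lambda_k)$ into one for $(1,\dots,1)$. Conversely, a winning strategy for $(1,\dots,1)$ wins for all larger bounds. Apply Theorem~\ref{thm:mrs} with all bounds equal to $1$.
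\end{proof}

\subparagraph*{Timed automata.}
With one clock, finding a bad window amounts to finding a long walk in a weighted graph of cells.

\begin{lemma}\label{lem:verif}
With at most one clock and any number of dimensions, verification for $\DTW$ and for $\TW$ is in \PT.
\end{lemma}
\begin{proof}
The dimensions can be checked separately, so assume that there is only one. Define a graph $H$ on the cells. Each move $(d,a)$ from a state $(\ell,u)$ gives an arc between the cells of its source and target, labeled by $a$ and by the basic interval of $u+d$. The arc is \emph{resetting} if the move resets $x$. This graph can be built in polynomial time.

By Lemma~\ref{lem:warp}, a walk in $H$ can be followed from every state of its first cell. Moreover:
\begin{itemize}
\item[($*$)] If a cell $R$ is reachable in $H$ from $\{\ell\}\times\{0\}$, then every state of $R$ is reachable from $(\ell,0)$.
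\end{itemize}
To see this, take a path from $(\ell,0)$ to $R$. Transform its clock values by an increasing bijection of $[0,\infty)$ that fixes $c_0,\dots,c_m$ and sends the final value to the desired one.

Call a strongly connected component of $H$ \emph{live} if it contains an unbounded cell, or a resetting arc whose interval is not $\{0\}$. Along a time-divergent path, either $x$ tends to infinity or it is reset from a positive value infinitely often. Such a path therefore ends up in a live component. Conversely, each state of a live component starts a time-divergent path: wait forever in an unbounded cell, or repeat one fixed loop of positive duration that ends with the resetting arc.

Call a finite path \emph{long} if it lasts at least $\lambda$ and each of its prefixes has an odd least priority. The window opened at the start of a long path is bad. Conversely, each bad window of a time-divergent path starts a long path once every move $(d,a)$ is split into $(d,\bot)(0,a)$. We claim the following.
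\begin{enumerate}
\item $\DTW$ is violated if and only if some long path starts in a reachable cell and ends in a cell from which a live component is reachable.
\item $\TW$ is violated if and only if some long path starts and ends in the same reachable live component.
\end{enumerate}
The remarks above show that both conditions are necessary. By ($*$), the first state of the long path is reachable, so the first condition is sufficient. For the second, we repeat the long path forever, which also makes time diverge. If the component has a resetting arc, then ($*$) lets us return to the first state of the long path through that arc. Otherwise all cells of the component are unbounded, and the long path can be replayed with the same delays from any state of its first cell.

It remains to decide whether a long path leads from a cell $\{\ell\}\times J$ to a cell $\{\ell'\}\times J'$. Take the product of $H$ with the least priority seen so far, and keep the vertices where this priority is odd. Consider a walk between the two cells in this product, and let $J_1,\dots,J_r$ be the intervals of its resetting arcs. A path that follows the walk has duration
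\[u_1+\dots+u_r+u'-u,\]
where $u\in J$ and $u'\in J'$ are the initial and final clock values, and $u_i\in J_i$ are the values at the resets. Every choice of these values is realized, provided that the first of $u_1,\dots,u_r,u'$ is at least $u$. The supremum of the durations is thus $\Delta=\sum_i\sup J_i+\sup J'-\inf J$. It is attained if and only if all these intervals are singletons. So a long path exists if and only if some walk has $\Delta>\lambda$, or some walk for which these intervals are singletons has $\Delta\geq\lambda$. Both are longest-walk problems with weights in $\IN\cup\{\infty\}$, which the Bellman--Ford algorithm solves in polynomial time.
\end{proof}

\subsection{Lower bounds}

\subparagraph*{Conventions.}
In the games below, all invariants are trivial and every edge has its own action. We speak of \pone-edges and \ptwo-edges. An edge has no guard and no reset unless one is specified. A \emph{relay to $\ell$} is a location with one \pone-edge and one \ptwo-edge, both leading to $\ell$. Either player can ensure that no time passes in a relay. The location $\win$ has priority $0$ in all dimensions and no outgoing edge.

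We describe a strategy of \pone{} by saying which edge it takes at which date. If it is interrupted by a move $(d,\bot)$, it proposes the same edge for the same date again. In $\win$, it proposes $(1,\bot)$. For such a strategy, every outcome that takes finitely many edges is receptive.

In the other direction, we use the following fact without further mention. Let $\sigma$ be winning for $\DTW$, and let a history consistent with $\sigma$ end in a location that has priority $1$ in some dimension. If \ptwo{} keeps accepting, then $\sigma$ eventually proposes an edge, since otherwise time would diverge and some step would be late. Player \ptwo{} can accept this proposal, or interrupt it at the same date with one of its own edges.

\subparagraph*{From direct to prefix-independent objectives.}
It suffices to prove hardness for $\DTW$. We let \ptwo{} restart the game, and give \pone{} the opportunity to let time pass at each restart.

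\begin{lemma}\label{lem:restart}
From a TG $\game$ with trivial invariants, one can compute in logarithmic space a TG $\game'$ such that \pone{} wins $\DTW$ in $\game$ if and only if it wins $\TW$ in $\game'$. The clocks, dimensions and bounds are unchanged, and the new locations have priorities in $\{0,1\}$.
\end{lemma}
\begin{proof}
Add a relay $\iota_0$ to $\iota_1$, a location $\iota_1$ with a \pone-edge to $\iota_2$, and a relay $\iota_2$ to $\ell_\init$ whose edges reset all clocks. These three locations have priorities $0$, $1$ and $0$ in all dimensions. Make $\iota_0$ initial, and add a \ptwo-edge (a \emph{restart}) from every location of $\game$ to $\iota_0$. The monitors are fresh whenever $\ell_\init$ is entered from $\iota_2$.

Suppose that $\sigma$ wins $\DTW$ in $\game$. In $\game'$, let \pone{} spend no time in the relays, spend half a time unit in $\iota_1$, and then play $\sigma$ from the beginning. A restart with delay $d$ is not late, since the interruption $(d,\bot)$ is not late in $\game$. Thus no step is late. An outcome with infinitely many restarts is time-divergent. Any other outcome takes finitely many edges or ends with an outcome of $\sigma$, so it is receptive. Hence \pone{} wins $\DTW$ in $\game'$, and therefore also $\TW$.

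Suppose now that \pone{} does not win $\DTW$ in $\game$, but that $\sigma'$ wins $\TW$ in $\game'$. From $\iota_0$, player \ptwo{} can bring the play to $\ell_\init$, since $\sigma'$ cannot let time diverge in $\iota_1$. Without restarts, the continuation of $\sigma'$ is a strategy in $\game$ with receptive outcomes. By Lemma~\ref{lem:late}(3), one of these outcomes has a late step. Player \ptwo{} follows it up to that step and then restarts. Repeating this gives a time-divergent outcome of $\sigma'$ with infinitely many bad windows in some dimension, a contradiction.
\end{proof}

\subparagraph*{One clock and one dimension.}
We reduce from satisfiability in two steps. A \emph{circuit} is an acyclic circuit with one real input $X$, positive integer constants, and binary gates $\min$, $\max$ and $+$. We write $g(\xi)$ for the value of gate $g$ on input $\xi$. Each gate is non-decreasing in $\xi$, but the difference of two gates can change sign exponentially often. We use these signs as truth values.

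\begin{lemma}\label{lem:circuit}
Let $\psi$ be a CNF formula with variables $y_1,\dots,y_r$, and let $B=2^{r+1}$. One can build in polynomial time a circuit with output gate $F$ such that:
\begin{enumerate}
\item if $F(\xi)\geq\xi+B+1$ for some real $\xi$, then $\psi$ is satisfiable;
\item if $\psi$ is satisfiable, then there is some $\xi$ such that $F(\xi)=\xi+B+1$ and $1\leq g(\xi)\leq 2B$ for all gates $g$, including the input and the constants.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $f_1=X$ and $g_1=2^r$. For $1\leq i<r$, set
\[f_{i+1}=\max(f_i,g_i),\qquad g_{i+1}=\min(f_i,g_i)+2^{r-i}.\]
By induction, $f_i+g_i+2^{r-i+1}=X+B$. The differences $\delta_i=f_i-g_i$, which are not gates, satisfy $\delta_1=X-2^r$ and $\delta_{i+1}=|\delta_i|-2^{r-i}$. For each literal, build a gate as follows:
\begin{align*}
F_{y_i}&=f_i+\min(f_i,\,g_i+1)+2^{r-i+1}=X+B+\min(\delta_i,1),\\
F_{\neg y_i}&=g_i+\min(g_i,\,f_i+1)+2^{r-i+1}=X+B+\min(-\delta_i,1).
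\end{align*}
Let $F$ be the minimum, over all clauses, of the maximum of the gates of the literals in the clause. Then $F(\xi)\leq\xi+B+1$. Equality holds if and only if every clause contains a literal $y_i$ with $\delta_i(\xi)\geq1$ or a literal $\neg y_i$ with $\delta_i(\xi)\leq-1$. In that case, making $y_i$ true exactly when $\delta_i(\xi)>0$ satisfies $\psi$. This proves Item~1.

For Item~2, write a satisfying assignment as signs $\varepsilon_i\in\{-1,1\}$. Define $d_r=\varepsilon_r$ and $d_i=\varepsilon_i(d_{i+1}+2^{r-i})$ for $i<r$. By downward induction, $1\leq\varepsilon_id_i\leq2^{r-i+1}-1$. Let $\xi=d_1+2^r$, so that $1\leq\xi\leq B-1$. Then $\delta_i(\xi)=d_i$ for all $i$, and hence $F(\xi)=\xi+B+1$. All gate values are at least $1$. By the identities above, they are at most $\xi+B+1\leq2B$.
\end{proof}

In the second step, \pone{} carries a \emph{debt} through the circuit and must keep it below the value of the current gate. At an addition gate, it splits the debt in two by waiting. One part is stored in the clock and the other in the age of the window. Player \ptwo{} decides which part is kept.

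\begin{lemma}\label{lem:nphard}
With one clock and one dimension, realizability for $\DTW$ is \NP-hard, even with priorities in $\{0,1\}$.
\end{lemma}
\begin{proof}
Take the circuit of Lemma~\ref{lem:circuit} and set $\lambda=2B$. For each gate $g$, create three locations: a location $[g]$ of priority $1$, a relay $\open_g$ to $[g]$ of priority $0$, and a location $\wait_g$ of priority $1$ with a \pone-edge to $\open_g$. The initial location is $\wait_X$. The edges leaving $[g]$ are as follows.
\begin{center}
\begin{tabular}{l|l|l}
Gate $g$ & \pone-edges & \ptwo-edges\\ \hline
$\max(g',g'')$ & to $[g']$ and to $[g'']$ & none\\
$\min(g',g'')$ & to $[g']$ & to $[g'']$\\
$g'+g''$ & to $\open_{g'}$ & reset $x$, to $\wait_{g''}$\\
constant $c$ & guard $x\geq2\lambda-c$, to $\win$ & none\\
input $X$ & guard $x\geq\lambda+B+1$, reset $x$, to $\wait_F$ & none
\end{tabular}
\end{center}
In a location of priority $1$, the \emph{debt} is $e=\lambda-x+z$. It is unchanged by delays and by edges without reset between such locations.

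\medskip\noindent\textbf{If \pone{} wins, then $\psi$ is satisfiable.}
Fix a winning strategy. Let $\theta_g$ be the supremum of the debts with which $[g]$ is entered in consistent histories, where $\sup\varnothing=-\infty$. No step is late, so $\theta_g\leq2\lambda$.

Suppose that a consistent history enters $\wait_g$ with $x=0$ and $z=w$. If \ptwo{} accepts, then \pone{} leaves at a clock value $u$ with $w+u<\lambda$. If \ptwo{} then leaves the relay at once, $[g]$ is entered with debt $\lambda-u>w$. Thus
\begin{equation}\label{eq:wait}
w<\theta_g.
\end{equation}
In particular, $\theta_X$ is a real number. Now consider a consistent history that enters $[g]$ with debt $e$.
\begin{itemize}
\item If $g=\max(g',g'')$, the history extends to $[g']$ or to $[g'']$ with the same debt. So $e\leq\max(\theta_{g'},\theta_{g''})$.
\item If $g=\min(g',g'')$, it extends to each of them with the same debt. So $e\leq\min(\theta_{g'},\theta_{g''})$.
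\item If $g=g'+g''$, let \ptwo{} accept until \pone{} proposes its edge, for a date at which $x=u$ and $z=w$. Then $e=(\lambda-u)+w$. If \ptwo{} accepts and leaves the relay at once, $[g']$ is entered with debt $\lambda-u$. If \ptwo{} instead takes its own edge at that date, then \eqref{eq:wait} gives $w<\theta_{g''}$. So $e\leq\theta_{g'}+\theta_{g''}$.
\item If $g$ is a constant $c$, the edge is taken when the age is $e-\lambda+x\geq e+\lambda-c$. This step is not late, so $e<c$.
\item If $g=X$, the edge is taken when the age is at least $e+B+1$. So $e+B+1<\theta_F$ by \eqref{eq:wait}.
\end{itemize}
Take the supremum over $e$. By induction on the circuit, the first four cases give $\theta_g\leq g(\theta_X)$ for every gate $g$. The last case gives $\theta_X+B+1\leq\theta_F\leq F(\theta_X)$. Hence $\psi$ is satisfiable.

\medskip\noindent\textbf{If $\psi$ is satisfiable, then \pone{} wins.}
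Take $\xi$ from Lemma~\ref{lem:circuit}(2), and now let $\theta_g=g(\xi)\in[1,\lambda]$. Player \pone{} leaves relays at once and maintains the following invariant, which holds initially:
\begin{center}
$\wait_g$ is entered with $x=0$ and $z<\theta_g$;\qquad $[g]$ is entered with $z=0$ and $0<e<\theta_g$.
\end{center}
\begin{itemize}
\item In $\wait_g$, entered with age $w$, it picks $e\in(w,\theta_g)$ and leaves when $x=\lambda-e$. The age is then $w+\lambda-e<\lambda$, and $[g]$ is entered with debt $e$.
\item At a $\max$ gate, it moves at once to an argument of value $\theta_g$. At a $\min$ gate, it proposes its edge at once. Both arguments have value at least $\theta_g$.
\item At $g=g'+g''$, it takes its edge after $t=e\,\theta_{g''}/\theta_g$ time units. We have $t<\theta_{g''}\leq\lambda$ and $0<e-t<\theta_{g'}$. Either $[g']$ is entered with debt $e-t$, or $\wait_{g''}$ is entered with age at most $t$.
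\item At a constant $c$, it leaves when $x=2\lambda-c$. The age is then $e+\lambda-c<\lambda$.
\item At $X$, it leaves when $x=\lambda+B+1$. The age is then $e+B+1<\theta_X+B+1=\theta_F\leq\lambda$.
\end{itemize}
No step is late. As the circuit is acyclic, an outcome that takes infinitely many edges passes through $[X]$ infinitely often. Each passage lasts more than $B+1$ time units, so such an outcome is time-divergent. The strategy is winning by Lemma~\ref{lem:late}(3).
\end{proof}

\subparagraph*{One clock and two dimensions.}
A \emph{countdown game} consists of a finite graph with positive integer weights on its arcs, an initial vertex $v_0$ and an integer $N\geq1$, with all numbers in binary. In each round, the first player chooses the weight of some arc that leaves the current vertex. The second player then chooses an outgoing arc of that weight. The first player wins if the chosen weights sum to exactly $N$ at some point. Deciding the winner is \EXP-complete~\cite{JLS08}. We may assume that all weights are at most $N$.

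A single deadline bounds the sum $S$ of the weights from one side only. We use two deadlines, which stay close to $S$ and to $2N-S$. Player \pone{} can then afford to wait for $N$ time units only when $S=N$.

\begin{lemma}\label{lem:exphard}
With one clock and two dimensions, realizability for $\DTW$ is \EXP-hard, even with priorities in $\{0,1\}$ and equal window bounds.
\end{lemma}
\begin{proof}
Given a countdown game, set $\lambda_1=\lambda_2=\lambda=2N+1$. In the following table, $v$ ranges over the vertices and $w$ over the weights of the arcs leaving $v$.
\begin{center}
\begin{tabular}{l|c|l}
Location & Priorities & Edges\\ \hline
$\ell_\init$ & $(1,0)$ & \pone: guard $x\geq2N$, reset $x$, to $[v_0]$\\
{$[v]$} & $(1,1)$ & \pone: guard $x\geq N$, to $\win$;\quad \pone: to each $\ell^1_{v,w}$\\
$\ell^1_{v,w}$ & $(0,1)$ & relay to $\ell^2_{v,w}$\\
$\ell^2_{v,w}$ & $(1,1)$ & \pone: to $\ell^3_{v,w}$;\quad \ptwo: reset $x$, to $\chk_w$\\
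$\ell^3_{v,w}$ & $(1,0)$ & relay to $\ell^4_{v,w}$\\
$\ell^4_{v,w}$ & $(1,1)$ & \pone: guard $x\geq\lambda-w$, reset $x$, to $\ell^5_{v,w}$\\
$\ell^5_{v,w}$ & $(1,1)$ & \ptwo: to $[v']$ for each arc $(v,w,v')$;\quad \pone: to one such $[v']$\\
$\chk_w$ & $(0,1)$ & \pone: guard $x\geq2w$, to $\win$
\end{tabular}
\end{center}
When the priority in dimension $i$ is $1$, let $z_i$ be the age in that dimension and define the \emph{deadline} $b_i=x+\lambda-z_i$. A move executed at clock value $u$ is late in dimension $i$ if and only if $u\geq b_i$. Opening a window at clock value $u$ sets $b_i$ to $u+\lambda$. While the window is open, resetting $x$ from value $u$ subtracts $u$ from $b_i$, and nothing else changes $b_i$. We write $S$ for the sum of the weights chosen so far.

\medskip\noindent\textbf{The first player wins the countdown game.}
Player \pone{} chooses weights according to a winning strategy of the countdown game. It leaves the relays and the locations $\ell^5_{v,w}$ at once. It ensures that each $[v]$ is entered with $S\leq N$ and
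\[x=0,\qquad b_1=S+\eta,\qquad b_2=2N-S+\eta\qquad\text{for some }\eta\in(0,1].\]
Leaving $\ell_\init$ when $x=2N$ establishes this with $\eta=1$. If $S=N$, then \pone{} moves to $\win$ when $x=N$, which is before both deadlines. Otherwise, let $w\leq N-S$ be the weight to be played. Player \pone{} leaves $[v]$, $\ell^2_{v,w}$ and $\ell^4_{v,w}$ at the respective clock values
\[u_1=S+\eta/2,\qquad u_2=2N-S-2w+\eta/2,\qquad u_3=\lambda-w.\]
We have $u_1\leq u_2\leq u_3<\lambda$, $u_1<b_1$ and $u_2<b_2$, and the reopened windows have deadlines at least $\lambda$. So no step is late. After the reset, the deadlines are $u_1+w$ and $u_2+w$. This is the invariant for $S+w$ and $\eta/2$.

If \ptwo{} moves to $\chk_w$, it does so at a clock value at most $u_2$. The second deadline is then at least $b_2-u_2>2w$, and \pone{} moves to $\win$ when $x=2w$. Every outcome takes finitely many edges and has no late step, so \pone{} wins.

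\medskip\noindent\textbf{The second player wins the countdown game.}
Suppose that \pone{} has a winning strategy in the TG. Let \ptwo{} leave the relays at once. Let it also leave $\ell^5_{v,w}$ at once, following its winning strategy for the countdown game (and arbitrarily if $S>N$). Everywhere else, \ptwo{} accepts. We claim that each $[v]$ is entered with
\[b_1\leq S+1\qquad\text{and}\qquad b_2\leq2N-S+1.\]
This holds at the first visit. Suppose that $[v]$ is entered with deadlines $b_1,b_2$, and that \pone{} leaves it for $\ell^1_{v,w}$ at clock value $u_1$ and leaves $\ell^2_{v,w}$ at clock value $u_2$. Then $u_1<b_1$. Player \ptwo{} could have moved to $\chk_w$ at clock value $u_2$. The winning strategy would then have left $\chk_w$ without a late step, so $2w<b_2-u_2$. The reset on leaving $\ell^4_{v,w}$ subtracts at least $\lambda-w$. The new deadlines are therefore at most $u_1+w<b_1+w$ and $u_2+w<b_2-w$. This proves the claim.

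Since no step is late, $b_2$ stays positive. So $S\leq2N$ at each visit to a location $[v]$, and there are finitely many such visits. Player \pone{} thus eventually moves from some $[v]$ to $\win$. This requires $N<\min(b_1,b_2)$, which by the claim forces $S=N$. This contradicts the choice of the strategy of \ptwo.
\end{proof}

\subparagraph*{Two clocks.}
The next lemma is essentially known from~\cite{FJ15,JT07}. We include the adaptation for completeness.

\begin{lemma}\label{lem:two}
With two clocks and one dimension, verification for $\DTW$ and for $\TW$ is \PS-hard, and realizability for $\DTW$ is \EXP-hard.
\end{lemma}
\begin{proof}
Reachability of a location in a two-clock TA is \PS-hard~\cite{FJ15}. Give every edge its own action and every location priority $0$. Add an edge from the target to a new location of priority $1$, with a trivial invariant and no outgoing edge. Each of the two objectives is violated if and only if the target is reachable.

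For games, take a countdown game, clocks $x,y$ and $\lambda=N+1$. All locations other than $\win$ have priority $1$, and $[v_0]$ is initial. From $[v]$, there is a \pone-edge to $\win$ with guard $x=0\land y=N$. For each weight $w$ available at $v$, there is also a \pone-edge to $\ell_{v,w}$ with guard $x=w$ that resets $x$. The edges leaving $\ell_{v,w}$ are those of $\ell^5_{v,w}$ above. The difference $y-x$ is the sum of the chosen weights. A winning strategy of the first player thus yields one for \pone{} that heads for $\win$ at date $N<\lambda$. Conversely, let \ptwo{} pick successors at once and accept elsewhere. Each round takes at least one time unit, so a winning strategy of \pone{} must eventually move to $\win$. The weights then sum to $N$.
\end{proof}

\subparagraph*{No clocks.}
We use two kinds of turn-based games on finite graphs without dead ends, both of which are determined. Reachability games are \PT-hard~\cite{Imm81}. In a \emph{request-response game}, pairs $(Q_i,P_i)$ of sets of vertices are given. The first player must ensure that each visit to $Q_i$ is answered by a simultaneous or later visit to $P_i$. These games are \EXP-hard~\cite{CHH11}. If the first player wins, it has a finite-memory winning strategy, and such a strategy answers all requests within a bounded number of steps (see~\cite{HTWZ15}).

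\begin{lemma}\label{lem:zerohard}
Without clocks, realizability for $\DTW$ is \PT-hard in one dimension, and \EXP-hard if the number of dimensions is unbounded.
\end{lemma}
\begin{proof}
By subdividing arcs, assume that the players alternate in the graph. Turn vertices into locations, and arcs into edges of the owner of their source. At each vertex of \ptwo, duplicate one edge as a \pone-edge. All window bounds are $1$.

In both reductions, each location of \pone{} other than $\win$ has priority $1$ in some dimension. Against a winning strategy, \ptwo{} can thus follow any strategy of the graph game: it moves at once from its own vertices and accepts elsewhere. The outcome has infinitely many accepted rounds, so it is time-divergent and satisfies $\DTW$.

For a reachability game, replace the targets by $\win$ and give priority $1$ to all other locations. If \pone{} wins the graph game, it wins the TG by playing with zero delays until $\win$ is reached. Otherwise \ptwo{} avoids $\win$, and the outcome described above would violate $\DTW$.

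For a request-response game, dimension $i$ has priority $0$ on $P_i$, priority $1$ on $Q_i\setminus P_i$ and priority $2$ elsewhere. One more dimension has priority $1$ on the vertices of \pone{} and priority $0$ on those of \ptwo. Every play in $\DTW$ answers all requests. So if \ptwo{} wins the graph game, \pone{} does not win the TG. Otherwise, take a strategy that answers all requests within $b\geq1$ steps. In every location, let \pone{} take the prescribed (or duplicated) edge $1/(b+1)$ time units after entering it. No step is late. An outcome that takes infinitely many edges leaves vertices of \pone{} infinitely often, so it is time-divergent.
\end{proof}

\subsection{Wrap-up}

The preceding lemmas combine into the classification.

\begin{theorem}\label{thm:main}
Consider instances with at most $n\geq0$ clocks and at most $k\geq1$ dimensions, where each of $n$ and $k$ is either fixed or unbounded. The following holds for $\DTW$ and for $\TW$.
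\begin{enumerate}
\item Realizability is \PT-complete if $n=0$ and $k$ is fixed, \NP-complete if $n=k=1$, and \EXP-complete in all other cases.
\item Verification is in \PT{} if $n\leq1$, and \PS-complete otherwise.
\end{enumerate}
For $n\geq1$, the lower bounds hold with priorities in $\{0,1\}$.
\end{theorem}
\begin{proof}
The upper bounds are Lemmas~\ref{lem:np}, \ref{lem:zero} and~\ref{lem:verif}, together with Theorem~\ref{thm:mrs}. The lower bounds are Lemmas~\ref{lem:nphard}, \ref{lem:exphard}, \ref{lem:two} and~\ref{lem:zerohard}. Those for games carry over from $\DTW$ to $\TW$ by Lemma~\ref{lem:restart}.
\end{proof}

The theorem lets us compare a window with an ordinary clock. The reduction of~\cite{MRS21} implements each window by a clock, and for unrestricted games this costs nothing in terms of complexity classes. In a one-clock game, adding a second clock makes the problem \EXP-complete, whereas adding one window makes it only \NP-complete. Two windows are as costly as the second clock. Both one-clock lower bounds rely on the binary encoding: by Theorem~\ref{thm:mrs}, realizability is in \PT{} for fixed $n$ and $k$ when constants and bounds are written in unary.

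\end{document}
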